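\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Sandpile groups of random directed bipartite graphs]
{A short proof of the limit law for sandpile groups of random directed
bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $\frac1p<\alpha\le 1$. Bhargava, DePascale and Koenig
conjectured that the Sylow $p$-subgroup of the sandpile group of a random
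directed bipartite graph with sides of sizes $n$ and $\lceil\alpha n\rceil$
converges to a Cohen--Lenstra distribution. Singhal proved this by computing
conditional surjective moments for all finite abelian $p$-groups.

We give a short, self-contained proof that needs only a first moment count of
harmonic functions with values in $\F_p$. The count shows that, after all but a
bounded number of columns of the Laplacian are exposed, what remains is close
to a Haar-random matrix of bounded size. The proof allows arbitrary independent
$\epsilon$-balanced edge weights, and it replaces $\alpha>\frac1p$ by a sharp
condition on the sizes of the sides.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, fixed once and for all. For each integer $u\ge0$, Cohen and
Lenstra \cite{CL} defined a probability measure on finite abelian $p$-groups by
\[
P_{\infty,p^{-u}}(G)=\frac{1}{|G|^u\,|\Aut(G)|}\prod_{i=u+1}^{\infty}(1-p^{-i}).
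\]

Suppose that a loopless directed graph $\vec\Gamma$ on a vertex set $V$ has
$a_{yx}$ edges from $y$ to $x$. Its Laplacian has one column
$\sum_y a_{yx}(e_y-e_x)$ for each $x\in V$, where $(e_x)$ is the standard basis
of $\Z^V$. The \emph{sandpile group} $S_{\vec\Gamma}$ is the lattice of vectors
in $\Z^V$ with coordinate sum zero, modulo the span of these columns. It is
finite when $\vec\Gamma$ is strongly connected, and we write
$(S_{\vec\Gamma})_p$ for its Sylow $p$-subgroup. For directed
Erd\H{o}s--R\'enyi graphs, this subgroup has limiting law $P_{\infty,1/p}$ by
work of Koplewitz \cite{Kop17}, and the law of the whole group was found by
Nguyen and Wood \cite{NW}.

Let $\vec G_\alpha(n,v)$ be the random directed bipartite graph with sides of
sizes $n$ and $\lceil\alpha n\rceil$ in which every directed edge between the
sides is present independently with probability $v$. The following theorem was
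conjectured by Bhargava, DePascale and Koenig \cite{BDK} and proved by Singhal.

\begin{theorem}[{\cite[Theorem 1.4]{Sin}}]\label{thm:graph}
If $0<v<1$ and $\frac1p<\alpha\le1$, then every finite abelian $p$-group $G$
satisfies
\[
\lim_{n\to\infty}\PP\big[(S_{\vec G_\alpha(n,v)})_p\cong G\big]
=P_{\infty,1/p}(G).
\]
\end{theorem}

Our purpose is to give a simpler proof. It does not compute the surjective
moments of general groups, does not use a theorem recovering a distribution from
its moments, and works directly with the Laplacian.

\subsection{Random matrix model}

Fix $0<\epsilon<1$. A random element of $\Z_p$ is \emph{$\epsilon$-balanced} if
it lies in each residue class modulo $p$ with probability at most $1-\epsilon$.

Let $V=V_1\sqcup V_2$, where $|V_1|=n_1=n$ and $|V_2|=n_2\le n$, and put
$N=n_1+n_2$. Write $y\sim x$ when $x$ and $y$ lie on opposite sides. For the
ordered pairs $y\sim x$, take independent $\epsilon$-balanced weights
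$a_{yx}\in\Z_p$. Their laws may vary with $x$, $y$ and $n$. The Laplacian $L$
has the independent columns
\[
L_x=\sum_{y\sim x}a_{yx}(e_y-e_x)=\sum_{y\sim x}a_{yx}e_y-d_xe_x,
\qquad d_x=\sum_{y\sim x}a_{yx}.
\]
They lie in the module $Z\cong\Z_p^{N-1}$ of vectors in $\Z_p^V$ with
coordinate sum zero, and we set $S(L)=Z/\langle L_x:x\in V\rangle$. Our
hypothesis on the sizes of the sides is that
\begin{equation}\label{eq:hyp}
\Delta:=n_2-\frac{n_1}{p}\quad\text{satisfies}\quad
\frac{\Delta}{\sqrt n}\to\infty\quad\text{as }n\to\infty.
\end{equation}

\begin{theorem}\label{thm:lap}
Under \eqref{eq:hyp}, every finite abelian $p$-group $G$ satisfies
\[
\lim_{n\to\infty}\PP[S(L)\cong G]=P_{\infty,1/p}(G).
\]
\end{theorem}

To deduce Theorem~\ref{thm:graph}, take $n_2=\lceil\alpha n\rceil$ and let the
weights be the edge indicators, so that
$S(L)=S_{\vec G_\alpha(n,v)}\otimes\Z_p$. With probability at least
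$1-N^2(1-v^2)^{n_2}=1-o(1)$, there is a directed path of length two from each
vertex to each other vertex on its side. The graph is then strongly connected,
and $S(L)$ is the Sylow $p$-subgroup of its sandpile group.

The same argument handles the \emph{independent diagonal model} $M$. This is
the matrix with columns $M_x=\sum_{y\sim x}a_{yx}e_y-d_xe_x$, where the $d_x$
are instead Haar-random in $\Z_p$, independent of each other and of the weights.

\begin{theorem}\label{thm:diag}
Under \eqref{eq:hyp}, every finite abelian $p$-group $G$ satisfies
\[
\lim_{n\to\infty}\PP[\Coker(M)\cong G]=P_{\infty,1}(G).
\]
\end{theorem}

For $n_2=\lceil\alpha n\rceil$ with $\alpha>\frac1p$, these two statements are
Theorems 1.7 and 1.6 of \cite{Sin}.

\subsection{Previous results}

Friedman and Washington \cite{FW} computed the law of the cokernel of a
Haar-random $p$-adic matrix. Wood \cite{W19} proved that the limit is the same
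for independent $\epsilon$-balanced entries, using the moment method of
\cite{W17}. For bipartite Laplacians the moments can diverge. Singhal \cite{Sin}
overcomes this by conditioning on the number of vertices of $V_1$ whose
in-degree is divisible by $p$. The role of that number was found by Koplewitz
\cite{KopBip} for undirected graphs, and we condition on it too. For more on the
undirected problem, which we do not treat, see \cite{FKSW,SinUnd}.

In method, the closest work is that of Bhargava, DePascale and Koenig
\cite{BDK}, who found the limiting $p$-rank by an exposure process in the style
of Maples \cite{Map} and of Nguyen and Paquette \cite{NP}. They show that the
Laplacian has full rank modulo $p$ until the last steps, and that the normal
vectors at that stage are far from constant. Proposition~\ref{prop:key} below is
a version of these two facts. We obtain both from one count, in place of their
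rank estimates for submatrices, and we show that they determine the law of the
whole group $S(L)$.

Equidistribution of a column modulo the other columns also underlies Lvov's
universality theorem for i.i.d.\ matrices over finite local rings \cite{Lvov};
see Shen \cite{Shen} for matrices with symmetries. Jang, Kaplan, Lee and Yu
\cite{JKLY} show that information modulo $p$ governs Cohen--Lenstra convergence
for Haar-random matrices with certain zero patterns. Our proofs do not rely on
any of these results.

Section~\ref{sec:strategy} reduces Theorem~\ref{thm:lap} to a proposition over
$\F_p$, which is proved in Section~\ref{sec:lap}. Section~\ref{sec:diag} treats
the independent diagonal model, and Section~\ref{sec:sharp} shows that
\eqref{eq:hyp} is sharp. Two standard lemmas are proved in
Section~\ref{sec:tech}.

\section{Strategy}\label{sec:strategy}

We hold back $k$ columns of $L$, expose the others, and compare what remains
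with a Haar-random $(k-1)\times k$ matrix. We let $n\to\infty$ first and
$k\to\infty$ afterwards. Thus $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$
with $p,\epsilon,k,G$ fixed, and they are uniform in the functions $f$ and the
conditionings below.

We need two standard facts. The first is essentially \cite[Lemma 2.1]{W19}, and
the second is the computation of \cite{FW} for rectangular matrices.

\begin{lemma}\label{lem:fourier}
Let $A$ be a nontrivial finite abelian $p$-group and $g_1,\dots,g_m\in A$.
Suppose that each nonzero homomorphism $A\to\F_p$ is nonzero on $g_i$ for at
least $t$ indices $i$. If $\xi_1,\dots,\xi_m$ are independent and
$\epsilon$-balanced, then
\[
\Big|\PP\Big[\sum_i\xi_ig_i=g\Big]-\frac1{|A|}\Big|\le e^{-ct}
\qquad\text{for all }g\in A,
\]
where $c>0$ depends only on $\epsilon$ and $|A|$.
\end{lemma}

\begin{lemma}\label{lem:haar}
Fix $u\ge0$, and let $\mu_{m,u}(G)$ be the probability that a Haar-random
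$m\times(m+u)$ matrix over $\Z_p$ has cokernel isomorphic to the finite abelian
$p$-group $G$. Then $\mu_{m,u}(G)\to P_{\infty,p^{-u}}(G)$ as $m\to\infty$.
\end{lemma}

\begin{definition}
A function $f:V\to\F_p$ is \emph{harmonic at $x$} if
$\sum_{y\sim x}a_{yx}(f(y)-f(x))=0$, or equivalently if
\begin{equation}\label{eq:harm}
d_xf(x)=\sum_{y\sim x}a_{yx}f(y).
\end{equation}
It is \emph{flat} on a side $V_s$ if it takes a single value at all but at most
$n^{1/3}$ vertices of $V_s$. Otherwise it is \emph{rough} on $V_s$.
\end{definition}

Fix $k\ge2$, and choose any nonrandom set $K$ of $k$ vertices. Let $\HH$ be the
space of functions harmonic at every vertex outside $K$. It is the orthogonal
complement in $\F_p^V$ of the $N-k$ columns $L_x$, $x\notin K$. Hence
$\dim\HH\ge k$, with equality exactly when these columns are linearly
independent modulo $p$.

\begin{proposition}\label{prop:key}
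Assume \eqref{eq:hyp}. With probability at least $1-p^{1-k}-o(1)$, we have
$\dim\HH=k$ and every nonconstant $f\in\HH$ is rough on both sides.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lap} assuming Proposition~\ref{prop:key}]
Condition on the columns $L_x$, $x\notin K$, and suppose that the event in
Proposition~\ref{prop:key} holds. These columns are linearly independent modulo
$p$, so they extend to a basis of $Z$. Therefore
\[
Q:=Z/\langle L_x:x\notin K\rangle\cong\Z_p^{k-1}.
\]
Choose $r\ge1$ with $p^{r-1}G=0$. Put $A=Q/p^rQ$, and denote images in $A$ by a
bar.

Let $x\in K$, and let $\phi:A\to\F_p$ be a nonzero homomorphism. The function
$f(y)=\phi(\overline{e_y-e_x})$ satisfies
$f(y)-f(z)=\phi(\overline{e_y-e_z})$ for all $y,z$. It belongs to $\HH$ because
$\overline{L_z}=0$ for $z\notin K$, and it is nonconstant because the vectors
$e_y-e_z$ span $Z$. So it is rough on both sides. In particular,
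$\phi(\overline{e_y-e_x})\ne0$ for more than $n^{1/3}$ vertices $y\sim x$.
Lemma~\ref{lem:fourier} now shows that
\[
\overline{L_x}=\sum_{y\sim x}a_{yx}\,\overline{e_y-e_x}
\]
takes each value in $A$ with probability $|A|^{-1}+o(1)$.

The $k$ elements $\overline{L_x}$, $x\in K$, are independent, and
$|A|=p^{r(k-1)}$ does not depend on $n$. Their joint law is therefore within
$o(1)$, in total variation, of that of the columns of a Haar-random
$(k-1)\times k$ matrix reduced modulo $p^r$. The quotient of $A$ by these
elements is $S(L)/p^rS(L)$. By the choice of $r$, a finitely generated
$\Z_p$-module $T$ is isomorphic to $G$ if and only if $T/p^rT$ is. So the
conditional probability that $S(L)\cong G$ is $\mu_{k-1,1}(G)+o(1)$. Removing
the conditioning gives
\[
\limsup_{n\to\infty}\big|\PP[S(L)\cong G]-\mu_{k-1,1}(G)\big|\le p^{1-k}.
\]
Let $k\to\infty$ and apply Lemma~\ref{lem:haar}.
\end{proof}

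\section{Laplacian model}\label{sec:lap}

In this section we assume \eqref{eq:hyp} and prove Proposition~\ref{prop:key}.

\subsection{Main term}

Suppose that a given $f$ is rough on the side opposite $x$. Then
$f(y)-f(x)\neq0$ for more than $n^{1/3}$ vertices $y\sim x$. By
Lemma~\ref{lem:fourier} with $A=\F_p$, the probability that $f$ is harmonic at
$x$ is $\frac1p+O(e^{-cn^{1/3}})$. The columns are independent and there are at
most $2n$ of them, so for any set $U$ of such vertices $x$,
\begin{equation}\label{eq:rough}
\PP[f\text{ is harmonic at every }x\in U]=(1+o(1))\,p^{-|U|}.
\end{equation}
Let $Y$ be the number of $f\in\HH$ that are rough on both sides. There are $p^N$
functions in all, so \eqref{eq:rough} with $U=V\setminus K$ gives
\begin{equation}\label{eq:mean}
\E[Y]\le p^k+o(1).
\end{equation}

\subsection{Error term}

\begin{lemma}\label{lem:flat}
With probability $1-o(1)$, every nonconstant $f\in\HH$ is rough on both sides.
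\end{lemma}

\begin{proof}
A flat function on one side is obtained from a constant by overwriting at most
$n^{1/3}$ values. So there are at most $p\,(pn)^{n^{1/3}}=e^{o(\sqrt n)}$ of
them. We take a union bound in each of three cases.

\emph{Case 1: $f$ is flat on both sides.} There are $e^{o(\sqrt n)}$ such
functions; fix a nonconstant one. On at least one side, every vertex $x$ has
some $y\sim x$ with $f(y)\ne f(x)$. Indeed, if this failed at $x_1\in V_1$ and
at $x_2\in V_2$, then $f$ would equal $f(x_1)=f(x_2)$ everywhere. For such $x$
and $y$, once all other weights are fixed, exactly one residue of $a_{yx}$ makes
$f$ harmonic at $x$. Hence $\PP[f\in\HH]\le(1-\epsilon)^{n_2-k}$. Since
$n_2\ge n/p$ for large $n$, the union bound is $o(1)$.

\emph{Case 2: $f$ is flat on $V_2$ and rough on $V_1$.} Let
\[
\gamma=|\{x\in V_1:\ p\mid d_x\}|.
\]
This is a sum of $n_1$ independent indicators. By Lemma~\ref{lem:fourier}, each
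has mean $\frac1p+O(e^{-cn_2})$. So $\gamma$ has mean $n_1/p+o(1)$ and variance
at most $n$. By Chebyshev's inequality and \eqref{eq:hyp}, with probability
$1-o(1)$ we have
\begin{equation}\label{eq:gamma}
\gamma\le \frac{n_1}{p}+\frac\Delta2=n_2-\frac\Delta2.
\end{equation}

Condition on the columns $L_x$, $x\in V_1$, and suppose that \eqref{eq:gamma}
holds. If $f$ is harmonic at $x\in V_1$ and $p\nmid d_x$, then \eqref{eq:harm}
determines $f(x)$ from the restriction of $f$ to $V_2$. So at most
$e^{o(\sqrt n)}p^{\gamma+k}$ functions are flat on $V_2$ and harmonic on
$V_1\setminus K$. The columns indexed by $V_2$ are independent of the
conditioning. By \eqref{eq:rough}, each of these functions that is rough on
$V_1$ is harmonic on $V_2\setminus K$ with probability at most
$(1+o(1))p^{k-n_2}$. The union bound is
\[
e^{o(\sqrt n)}\,p^{\gamma+2k-n_2}\le e^{o(\sqrt n)}\,p^{2k-\Delta/2}=o(1).
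\]

\emph{Case 3: $f$ is flat on $V_1$ and rough on $V_2$.} This is Case 2 with the
sides exchanged. The number $\Delta$ is replaced by $n_1-n_2/p$, which is at
least $\Delta$ because $n_1\ge n_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\mathcal E$ be the event in Lemma~\ref{lem:flat}. On $\mathcal E$ we have
$|\HH|=Y+p$. The quantity $|\HH|-p^k$ is never negative, and it is at least
$p^k$ when $\dim\HH>k$. Using \eqref{eq:mean} and $\PP[\mathcal E]=1-o(1)$, we
get
\begin{align*}
p^k\,\PP[\mathcal E\text{ and }\dim\HH>k]
&\le\E\big[(|\HH|-p^k)\mathbf 1_{\mathcal E}\big]\\
&\le\E[Y]+p-p^k\,\PP[\mathcal E]\le p+o(1).
\end{align*}
Thus $\PP[\mathcal E\text{ and }\dim\HH=k]\ge1-p^{1-k}-o(1)$.
\end{proof}

Together with Section~\ref{sec:tech}, this proves Theorems~\ref{thm:lap}
and~\ref{thm:graph}.

\section{Independent diagonal model}\label{sec:diag}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
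Define harmonicity by \eqref{eq:harm}, with the Haar-random $d_x$. Then $\HH$ is
the orthogonal complement of the columns $M_x$, $x\notin K$. We check that
Proposition~\ref{prop:key} holds with ``nonzero'' in place of ``nonconstant''.

For \eqref{eq:rough}, condition on $d_x$ and apply Lemma~\ref{lem:fourier} to
the elements $f(y)$, $y\sim x$. In Case 1 of Lemma~\ref{lem:flat}, choose $y$
with $f(y)\ne0$; then $f$ is harmonic at each $x\sim y$ with probability at most
$1-\epsilon$. Cases 2 and 3 are unchanged, except that $\PP[p\mid d_x]$ is now
exactly $\frac1p$. On $\mathcal E$ we have $|\HH|=Y+1$, which only improves the
last estimate.

On the resulting event, $Q=\Z_p^V/\langle M_x:x\notin K\rangle$ is free of rank
$k$. Put $A=Q/p^rQ$ as before. A nonzero homomorphism $\phi:A\to\F_p$ gives the
nonzero element $f(y)=\phi(\overline{e_y})$ of $\HH$, which is rough on both
sides. For $x\in K$, condition on $d_x$ and apply Lemma~\ref{lem:fourier} to the
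elements $\overline{e_y}$, $y\sim x$. This shows that $\overline{M_x}$ takes
each value in $A$ with probability $|A|^{-1}+o(1)$. As in
Section~\ref{sec:strategy}, it follows that
\[
\limsup_{n\to\infty}\big|\PP[\Coker(M)\cong G]-\mu_{k,0}(G)\big|\le p^{1-k},
\]
and Lemma~\ref{lem:haar} finishes the proof.
\end{proof}

\section{The hypothesis on the sides is sharp}\label{sec:sharp}

The obstruction found by Koplewitz \cite{KopBip} for undirected graphs shows
that \eqref{eq:hyp} is necessary when $n_2$ is comparable to $n$.

\begin{proposition}
Suppose that $\beta n\le n_2\le n/p+C\sqrt n$ for constants $\beta,C>0$ along an
infinite sequence of $n$. Then the conclusion of Theorem~\ref{thm:lap} fails for
some $G$.
\end{proposition}

\begin{proof}
Modulo $p$, the $\gamma$ columns $L_x$ with $x\in V_1$ and $p\mid d_x$ are
supported on $V_2$. So $L$ has rank at most $N-\gamma+n_2$ modulo $p$, and
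$\dim S(L)/pS(L)\ge\gamma-n_2-1$. As before, $\gamma$ is a sum of $n$
independent indicators with means $\frac1p+O(e^{-cn_2})$. By the central limit
theorem, $\gamma\ge n/p+(C+1)\sqrt n$ with probability bounded away from zero.
On this event $\dim S(L)/pS(L)\ge\sqrt n-1$, which is incompatible with
convergence to a probability measure on finite groups.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $\chi$ be a nontrivial character of $A$. Some power of $\chi$ has order $p$,
so $\chi(g_i)\ne1$ for at least $t$ indices $i$. For such an $i$, put
$\zeta=\chi(g_i)$ and let $\xi_i'$ be an independent copy of $\xi_i$. With
probability at least $\epsilon$, the difference $\xi_i-\xi_i'$ is a unit, and
then $\zeta^{\xi_i-\xi_i'}$ is an $|A|$-th root of unity other than $1$. Setting
$2c=\epsilon\big(1-\cos(2\pi/|A|)\big)$, we obtain
\[
\big|\E[\zeta^{\xi_i}]\big|^2
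=\E\big[\operatorname{Re}\zeta^{\xi_i-\xi_i'}\big]\le1-2c\le e^{-2c}.
\]
By independence, $|\E[\chi(\sum_i\xi_ig_i)]|\le e^{-ct}$. Fourier inversion on
$A$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:haar}]
There are $|\Sur(\Z_p^m,G)|/|\Aut(G)|$ submodules $W\subseteq\Z_p^m$ with
$\Z_p^m/W\cong G$. All $m+u$ columns lie in a given $W$ with probability
$|G|^{-m-u}$. Conditionally on this, they are independent and Haar-random in
$W\cong\Z_p^m$. They generate $W$ exactly when they span $W/pW$, which has
probability $\prod_{i=u+1}^{m+u}(1-p^{-i})$. Hence
\[
\mu_{m,u}(G)=\frac{|\Sur(\Z_p^m,G)|}{|G|^m}\cdot
\frac1{|G|^u\,|\Aut(G)|}\prod_{i=u+1}^{m+u}(1-p^{-i}).
\]
The first factor tends to $1$, since a uniformly random homomorphism
$\Z_p^m\to G$ lands in a given proper subgroup with probability at most
$p^{-m}$.
\end{proof}

\end{document}
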